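# Mixing cutoff for random walks on the giant component of sparse random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simple random walk on the giant strong component of the directed Erdős–Rényi graph with mean degree $\lambda$, from fixed $\lambda>1$ down to $\lambda=1+n^{-1/3+\gamma}$, for any $\gamma>0$. We prove that the walk has a cutoff from the worst starting vertex, and we compute its location. In the undirected giant component no such cutoff occurs. The mixing time is the sum of two terms of the same order. The first is the time needed to leave the longest stretch in which the walk has no choice. The second is an entropic time, and it is also the cutoff time from a typical vertex. Near criticality the two terms involve different powers of $\lambda-1$. The main step is a homogenization estimate for the edges that leave the branching vertices.

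## 1. Introduction

### 1.1. Cutoff at the entropic time

A sequence of Markov chains has a *cutoff* if its total variation distance to equilibrium drops from near $1$ to near $0$ within a negligible fraction of the mixing time. On a locally tree-like random graph there is a natural guess for where this happens. If each step produces entropy $\mathrm H$, the walk cannot be mixed before time $\log(\text{volume})/\mathrm H$, and one expects it to be mixed just afterwards.

This guess has been confirmed for random regular graphs [15] and for the configuration model [1, 3]. In the directed setting the stationary distribution is not explicit. There, Bordenave, Caputo and Salez proved it for the directed configuration model [6] and for a class of sparse Markov chains [7]. Extensions to heavy-tailed degrees and to the Chung–Lu digraph were obtained in [8] and [4].

Bianchi, Passuello and Quattropani [5] showed how the picture changes when a second timescale is present. In their directed block model, the walk equilibrates inside a community and then waits to cross one of a few special vertices, called *gates*. Their analysis separates the two stages, and proves that the environment seen at the gates homogenizes. We study a problem in which two similar stages occur in the opposite order.

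### 1.2. Mixing time of random walks on giant components

For the undirected Erdős–Rényi graph with fixed mean degree $\lambda>1$, the mixing time of the giant component has order $\log^2n$ [2, 11]. For $\lambda=1+\varepsilon$ near the critical window, it has order $\varepsilon^{-3}\log^2(\varepsilon^3n)$ [10]. The walk is delayed by long paths, which it crosses diffusively. There is a cutoff from a typical vertex, but not from the worst one [3].

To our knowledge, the corresponding question for the directed graph was open. The results of [6, 8] require out-degrees at least two. Those of [7] require the proportion of vertices of out-degree one to vanish, and those of [4, 5] concern degrees of order $\log n$. In the giant strong component, a positive proportion of the vertices have out-degree one, and this proportion tends to $1$ as $\lambda\downarrow1$.

Near criticality there is a second obstacle. The walk must spread over about $\varepsilon^2n$ vertices, while the component has only about $\varepsilon^3n$ branching points. The trajectories available to the walk therefore cover the branching structure many times before it mixes, so they cannot be approximated by a tree.

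We treat both regimes with a single argument. The gates are now the vertices at which the walk has a choice. From the worst vertex, the walk first waits for the gates, and then equilibrates.

## 2. Model and results

### 2.1. The graph model

Let $G$ be the random digraph on $n$ vertices in which each ordered pair of distinct vertices is an edge independently with probability $p=\lambda/n$. We allow $\lambda$ to depend on $n$, and assume that for some fixed $\gamma>0$,

$$n^{-1/3+\gamma}\le\lambda-1\le1/\gamma .\tag{2.1}$$

Let $\rho\in(0,1)$ solve $1-\rho=e^{-\lambda\rho}$, and set $\lambda_*=\lambda(1-\rho)<1$. Then $\rho\asymp\lambda-1$, and $\rho^3n\gtrsim n^{3\gamma}$.

We write $\mathbb P,\mathbb E$ for the law and expectation of the graph, and w.h.p. for "with probability tending to one". Times are rounded to integers.

### 2.2. Preliminaries

We use the following known fact. For fixed $\lambda$ it is due to Karp [12] and Łuczak [13], and for $\lambda\to1$ to Łuczak and Seierstad [14]. General sequences follow by taking subsequences and using monotonicity in $p$.

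**Theorem 1** ([12, 13, 14]). *Under (2.1), w.h.p. the largest strong component $\mathcal C$ has $(1+o(1))\rho^2n$ vertices, and every other strong component has $o(\rho^2n)$ vertices.*

Let $P_{\mathcal C}$ be the kernel of the simple random walk on the digraph induced on $\mathcal C$. Let $\pi$ be its stationary distribution, and put

$$d_x(u)=\|P_{\mathcal C}^u(x,\cdot)-\pi\|_{\rm TV}.$$

Let $D_\infty$ be a Poisson variable of parameter $\lambda\rho$, conditioned to be positive. Note that $\mathbb P(D_\infty=1)=\lambda_*$. With $\mathrm H=\mathbb E\log D_\infty$, define the *entropic time* and the *escape time* by

$$t_{\rm ent}=\frac{\log(\rho^2n)}{\mathrm H},\qquad t_{\rm esc}=\frac{\log(\rho^3n)}{\log(1/\lambda_*)} .$$

Both are of order $\rho^{-1}\log n$.

### 2.3. Main results

**Theorem 2.** *Assume (2.1), and fix $\beta>0$ with $\beta\ne1$.*

- ***Worst starting vertex:***
$$\max_{x\in\mathcal C}d_x\big(\beta(t_{\rm esc}+t_{\rm ent})\big)\xrightarrow{\ \mathbb P\ }\mathbf 1_{\{\beta<1\}} .\tag{2.2}$$
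- ***Typical starting vertex:***
$$\sum_{x\in\mathcal C}\pi(x)\,\big|d_x(\beta t_{\rm ent})-\mathbf 1_{\{\beta<1\}}\big|\xrightarrow{\ \mathbb P\ }0 .\tag{2.3}$$

For fixed $\lambda>1$, the worst-case cutoff occurs at

$$\Big(\frac1{\mathrm H}+\frac1{\log(1/\lambda_*)}\Big)\log n .$$

If $\lambda=1+\varepsilon$ with $\varepsilon\to0$, then $\rho\sim2\varepsilon$, $\mathrm H\sim\varepsilon\log2$ and $\log(1/\lambda_*)\sim\varepsilon$. So for $\lambda=1+n^{-\alpha}$ with $0<\alpha<1/3$, the cutoff occurs at

$$\Big(\frac{1-2\alpha}{\log2}+1-3\alpha\Big)\,n^\alpha\log n .$$

The walk moves deterministically along a path of out-degree one. Such a path delays it by its length, which is concentrated, instead of by a random diffusive time. This is why the cutoff survives. The walk also gains no entropy on such a path, so its choices at the gates must resolve the whole volume $\rho^2n$. The length of the longest path depends instead on the number $\rho^3n$ of paths.

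### 2.4. Some comments on the graph model

*Closer to the critical window.* We do not treat the range $(\lambda-1)^3n=n^{o(1)}$. We do not expect the formula to persist when $(\lambda-1)^3n\ll\log n$, because many trajectories then use the same edges in different orders. We do not prove this.

*Laziness.* The theorem concerns the non-lazy walk. In particular, it shows that $\mathcal C$ is w.h.p. aperiodic.

### 2.5. Organization of the proof

Section 3 passes to a subgraph with independent out-neighborhoods. Section 4 shows by a second moment computation that most vertices of this subgraph are good starting points. Section 5 proves the homogenization estimate: a few specified edges are unlikely to all lead to bad vertices. Section 6 uses it to find the time needed to reach a good vertex from the worst start. Section 7 concludes.

Annealed walks, the truncation of paths by their weight, and the proxy for $\pi$ come from [6, 7]. Second moment counts of paths go back to [15]. The separation of the two stages at the gates resembles that in [5]. Long thin paths play a similar role for the diameter in [9].

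## 3. Approximations and auxiliary processes

### 3.1. The out-core

Let $V$ be the set of vertices from which an infinite directed walk starts, and let $N=|V|$. W.h.p. $\mathcal C\subset V$.

**Lemma 3.** *We have $N/(\rho n)\to1$ in probability. Given $V$, the out-neighborhoods in $V$ of the vertices $x\in V$ are independent. Each is a Bernoulli$(p)$ subset of $V\setminus\{x\}$ conditioned to be nonempty.*

*Proof.* The event $\{V=S\}$ says three things: every vertex of $S$ has an out-neighbor in $S$, no edge goes from $S^c$ to $S$, and $S^c$ contains no cycle. Only the first involves edges inside $S$. This gives the conditional law.

To find $V$, repeatedly delete a vertex with no out-neighbor among the remaining vertices. When $j$ vertices remain, let $U_j$ count those that still have such an out-neighbor. Put $b_j=1-(1-p)^{j-1}$. Given the history, each of these $U_j$ vertices keeps this property after the next deletion independently with probability $b_{j-1}/b_j$.

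We may therefore realize $U_j=\#\{i\le n:\xi_i\le j\}$, with i.i.d. $\xi_i$ satisfying $\mathbb P(\xi_i\le j)=b_j$. Then $N=\max\{j\le n:U_j\ge j\}$.

The function $(1-e^{-\lambda x})/x$ equals $1$ at $x=\rho$, and its derivative on $[0,1]$ is at most $-c$. Fix $\zeta>0$. Then $nb_j\le(1-c\zeta\rho)j$ for all $j\ge(1+\zeta)\rho n$, while $nb_j\ge(1+c\zeta\rho)j$ at $j=\lceil(1-\zeta)\rho n\rceil$. By Chernoff's bound, $N$ lies between these two values except with probability at most $n\exp(-c'\zeta^2\rho^3n)=o(1)$. ∎

From now on we condition on $V$, with $N\sim\rho n$, and work in the digraph induced on $V$. Its out-degrees $D_x$ are i.i.d. copies of $D$, a $\mathrm{Bin}(N-1,p)$ variable conditioned to be positive. We order the out-edges of each vertex at random, so that an edge is specified by its tail and its index.

A vertex $x$ is a *gate* if $D_x\ge2$, and is *bare* otherwise. Let $P$ be the kernel of the simple random walk on $V$. The *weight* of a path $(x_0,\dots,x_u)$ is $\prod_{i<u}D_{x_i}^{-1}$, and $x_0,\dots,x_{u-1}$ are its *tails*. A path is *simple* if its vertices are distinct. Set

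$$m=\rho^2n,\qquad p_1=\mathbb P(D=1),\qquad\kappa=\mathbb E[1/D],\qquad a=\mathbb E[D;D\ge2].$$

For each $k\ge2$ we have $\mathbb P(D=k)\sim\mathbb P(D_\infty=k)$, and both are at most $(C\rho)^{k-1}/k!$. Hence $p_1$ is bounded away from zero, and

$$\log\frac1{p_1}\sim\log\frac1{\lambda_*},\qquad\mathbb E\log D\sim\mathrm H,\qquad\mathrm H\asymp\log\frac1{\lambda_*}\asymp1-\kappa\asymp a\asymp\rho .\tag{3.1}$$

Also, $\mathbb ED^\theta\le\exp(\theta\,\mathbb E\log D+C\theta^2\rho)$ for $|\theta|\le1$. Thus, for fixed $\zeta>0$ and $u=O(t_{\rm ent})$, i.i.d. copies $D_i$ of $D$ satisfy

$$\mathbb P\Big(\Big|\sum_{i=1}^u\log D_i-u\mathrm H\Big|>\zeta\log m\Big)\le n^{-c}\tag{3.2}$$

for some $c>0$ and all large $n$.

### 3.2. Endpoints of long paths

Let $f(x)$ be the head of the first edge of $x$. The $f(x)$ are independent, and $f(x)$ is uniform on $V\setminus\{x\}$. The next estimate is standard for random maps; see, for example, [16].

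**Lemma 4.** *A given vertex $z$ is the endpoint of a simple path of length $h$ in the graph of $f$ with probability at most $4/(h+1)$.*

*Proof.* Let $S_i$ be the set of vertices whose orbit first hits $z$ after $i$ steps. Suppose that $S_0,\dots,S_i$ are known, that $|S_i|=Z$, and that $M$ vertices remain. Then $|S_{i+1}|$ has law $\mathrm{Bin}(M,Z/(M+Z-1))$.

For $M\ge2$ and $y\in[0,1]$,

$$1-\frac{Zy}{M+Z-1}\ge\Big(1-\frac yM\Big)^Z .$$

Indeed, the right side is convex in $y$, and the inequality holds at $y=0$ and $y=1$. The conditional mean of $(1-y)^{|S_{i+1}|}$ is therefore at least $(1-y/2)^{2Z}$.

Kill the process if $M\le1$. By iteration, the killed process survives $k$ generations with probability at most $y_k$, where $y_0=1$ and $y_{k+1}=y_k-y_k^2/4$. We have $y_k\le4/(k+4)$. If $h\geq 1$ and $S_h\ne\emptyset$, the killed process survives $h-1$ generations. ∎

### 3.3. The annealed random walk

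To compute expectations of quenched probabilities, we generate the graph together with one or more walks, run one after another. The degree of a vertex is exposed when it is needed. The head of an edge is exposed when the edge is first used.

As long as the walk visits new vertices, it sees i.i.d. degrees. Each of its steps is then uniform among the other $N-1$ vertices, independently of these degrees. For $u=O(t_{\rm ent})$ and large $n$, it repeats a vertex within $u$ steps with probability at most

$$Cu^2/N\le C'\log^2n/(\rho^3n)\le n^{-2\gamma}.\tag{3.3}$$

Fix $\delta\in(0,1)$ until Section 7, and put

$$t=\lceil(1+\delta)t_{\rm ent}\rceil,\qquad s=\lfloor(1-\delta)t_{\rm ent}\rfloor,\qquad L_*=\lfloor t_{\rm esc}+\delta t_{\rm ent}\rfloor .$$

Constants may depend on $\gamma$ and $\delta$.

**Lemma 5.** *W.h.p., for every $z\in V$, the $P$-walk from a uniform start visits $z$ within $t$ steps with probability at most $n^{-\gamma}$.*

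*Proof.* The $K$-th moment of this quenched probability is the probability that $K$ annealed walks all visit $z$. Each walk must then enter the set formed by $z$ and the traces of the previous walks. It first does so either at its start or through a newly exposed edge. The conditional probability of this is at most $2K(t+1)^2/N$. Take $K=\lceil2/\gamma\rceil$, and use (3.3), Markov's inequality and a union bound over $z$. ∎

## 4. Equilibration from a typical vertex

Let $\hat\pi_u$ be the law at time $u$ of the $P$-walk from a uniform vertex of $V$. Write $\hat\pi=\hat\pi_t$, and define

$$\Delta(y)=\|P^t(y,\cdot)-\hat\pi\|_1+\mathbf P_y\big((X_0,\dots,X_s)\text{ has weight}<m^{-1+\delta/2}\big),$$

where $\mathbf P_y$ is the quenched law of the $P$-walk.

Call a path of length $t$ *nice* if it is simple and has weight at most $m^{-1-\delta/2}$. Let $Q(x,y)$ be the total weight of the nice paths from $x$ to $y$, and let $q=N^{-1}\sum_xQ(x,\cdot)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with respect to counting measure.

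**Proposition 6.** *There is $c>0$ such that, for large $n$,*

$$\mathbb E\Big[\frac1N\sum_y\Delta(y)\Big]\le n^{-c},\qquad\mathbb E\|\hat\pi-q\|_1\le n^{-c},\qquad\mathbb E\|q\|_2^2\lesssim\frac1m .$$

*Proof.* By (3.2) and (3.3), the annealed walk is nice except with probability $n^{-c}$. This proves the second assertion. The same two bounds control the expectation of the second term of $\Delta$.

**Step 1: two walks from the same vertex.** The quantity $\mathbb E\|Q(x,\cdot)\|_2^2$ is the probability that two annealed walks $X,Y$ from $x$ are nice and satisfy $X_t=Y_t$. Identical trajectories contribute at most $m^{-1-\delta/2}$.

Otherwise there is $r\in\{1,\dots,t\}$ such that $Y_{r-1}\ne X_{r-1}$ and $Y_i=X_i$ for $r\le i\le t$. Expose $X$ first. Both paths are simple, so the edge from $Y_{r-1}$ to $X_r$ was used neither by $X$ nor earlier by $Y$. A newly exposed edge has head $X_r$ with probability at most $1/(N-2)$. The walk $Y$ then follows $X$ with probability $\prod_{i=r}^{t-1}D_{X_i}^{-1}$.

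Averaging over simple $X$ and summing over $r$ gives

$$\mathbb E\|Q(x,\cdot)\|_2^2\le m^{-1-\delta/2}+\frac1{(N-2)(1-\kappa)} .\tag{4.1}$$

Since $N(1-\kappa)\asymp m$, the third assertion follows by convexity.

**Step 2: two walks from independent uniform vertices.** Let $j_*=\lfloor\delta t/8\rfloor$. For $0\le j\le j_*$, consider the event on which:

- $X$ is simple;
- $Y_0,\dots,Y_{t-j-1}$ are distinct and lie off $X$;
- $Y_i=X_i$ for $t-j\le i\le t$;
- the first $t-j_*$ steps of each walk have weight at most $m^{-1-\delta/2}$.

These events are disjoint, and on each of them both walks are nice.

We have $(t-j_*)\mathrm H\ge(1+3\delta/4)\log m$. The degrees in the last condition are independent of the degrees of the last $j$ tails of $X$. By (3.2) and (3.3), the $j$-th event has probability at least $(1-n^{-c})\kappa^j/(N-1)$. As $\kappa^{j_*}\le n^{-c}$ by (3.1), we get, after decreasing $c$,

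$$\mathbb E\|q\|_2^2\ge\frac{1-n^{-c}}{N(1-\kappa)} .\tag{4.2}$$

The average of $\|Q(x,\cdot)-q\|_2^2$ over $x$ equals the average of $\|Q(x,\cdot)\|_2^2$ minus $\|q\|_2^2$. Thus (4.1) and (4.2) give

$$\mathbb E\Big[\frac1N\sum_x\|Q(x,\cdot)-q\|_2^2\Big]\le\frac\chi m,\qquad\chi=n^{-c'},\tag{4.3}$$

for some $c'>0$.

**Step 3: from $\ell^2$ to $\ell^1$.** Let $h=\lfloor\chi^{1/4}/\rho\rfloor$. Let $W$ be the set of endpoints of simple paths of length $h$ whose tails are all bare. If $h=0$, then $W=V$. Lemma 4 gives

$$\mathbb E|W|\le\frac{4N}{h+1}\lesssim m\chi^{-1/4}.$$

The annealed walk ends outside $W$ with probability at most $h(1-p_1)+n^{-2\gamma}$, which is polynomially small.

We may therefore replace $P^t(x,\cdot)$ and $\hat\pi$ by the restrictions of $Q(x,\cdot)$ and $q$ to $W$, with a polynomially small expected error. By Cauchy–Schwarz and (4.3), the mean $\ell^1$-distance between these restrictions is at most $(\mathbb E|W|\cdot\chi/m)^{1/2}\lesssim\chi^{3/8}$. ∎

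## 5. Homogenization

### 5.1. Good and bad vertices

Fix $\eta=n^{-c_1}$, with $c_1>0$ so small that $\eta^3$ exceeds both $n^{-\gamma}$ and the bound $n^{-c}$ of Proposition 6. Call $y$ *good* if $\Delta(y)\le\eta$, and *bad* otherwise. Let $\mathcal B$ be the set of bad vertices.

Let $\mathcal G$ be the event that the conclusion of Lemma 5 holds, all degrees are at most $\log n$, and $N^{-1}\sum_y\Delta(y)\le\eta^2$. Then $\mathbb P(\mathcal G)\to1$.

The set $\mathcal B$ depends on the whole graph. Nevertheless, a bounded number of edges sample it almost independently.

**Lemma 7.** *Fix $j\ge1$, and let $e_1,\dots,e_j$ be edges with distinct tails. Let $\mathcal F$ be generated by all degrees and by the heads of all other edges. For large $n$,*

$$\mathbb P\big(\mathcal G\cap\{\text{the heads of }e_1,\dots,e_j\text{ are bad}\}\mid\mathcal F\big)\le(5\eta)^j .$$

*Proof.* Kill the walk when it selects one of these edges. Let $P_-$ be the resulting kernel, and let $\hat\pi_-=N^{-1}\sum_yP_-^t(y,\cdot)$. Define

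$$\Delta_-(y)=\|P_-^t(y,\cdot)-\hat\pi_-\|_1+\mathbf P_y\big(\text{killed within }s\text{ steps, or their weight is}<m^{-1+\delta/2}\big).$$

This function is $\mathcal F$-measurable.

Let $k(y)$ be the probability of being killed within $t$ steps, and let $\bar k$ be its average over $y$. On $\mathcal G$ we have $\bar k\le j\eta^3$. Comparing the total masses of $P_-^t(y,\cdot)$ and $\hat\pi_-$ gives $k(y)\le\Delta_-(y)+\bar k$. Consequently,

$$\Delta(y)\le\Delta_-(y)+k(y)+\bar k\le2\Delta_-(y)+2\bar k,\qquad\Delta_-(y)\le\Delta(y)+2k(y)+\bar k .$$

On $\mathcal G$, the first inequality shows that $\mathcal B$ is contained in the $\mathcal F$-measurable set $T=\{\Delta_-\ge\eta/3\}$. The second, with Markov's inequality, shows that $|T|\le4\eta N$.

Given $\mathcal F$, the heads of the $e_i$ are independent. If the degrees are at most $\log n$, each head is uniform on at least $N-\log n$ vertices. The bound follows. ∎

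The lemma also applies to an edge selected by an exploration that has not exposed its head. Indeed, the event that a given edge is selected is measurable with respect to the corresponding $\mathcal F$ and the auxiliary randomness of the exploration.

Apply this to the last edge of the annealed walk. With (3.3), we obtain

$$\mathbb E[\hat\pi_u(\mathcal B);\mathcal G]\le6\eta\qquad\text{for }1\le u\le\max(t,2L_*).\tag{5.1}$$

### 5.2. The walk on the giant component

**Proposition 8.** *W.h.p. the following hold, with uniform error terms.*

1. *$\hat\pi(\mathcal B)=o(1)$ and $\hat\pi(\mathcal C)=1-o(1)$. Every good vertex has a path to $\mathcal C$.*
2. *$\|P_{\mathcal C}^{t+u}(y,\cdot)-\hat\pi\|_{\rm TV}=o(1)$ for every good $y\in\mathcal C$ and every $0\le u\le L_*$.*
3. *$\|P_{\mathcal C}^s(y,\cdot)-\hat\pi\|_{\rm TV}=1-o(1)$ for every good $y\in\mathcal C$.*

*Proof.* (1) The first claim follows from (5.1). The set of vertices that cannot be reached from a given good vertex has $\hat\pi$-mass at most $\eta$. Two independent samples from $\hat\pi$ therefore lie in the same strong component with probability at least $1-2\hat\pi(\mathcal B)-2\eta$.

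So some strong component $\mathcal C'$ has $\hat\pi(\mathcal C')=1-o(1)$, and every good vertex reaches it. By Proposition 6,

$$|\mathcal C'|\ge q(\mathcal C')^2/\|q\|_2^2\ge m/\omega$$

w.h.p., for every sequence $\omega\to\infty$. Theorem 1 then shows that $\mathcal C'=\mathcal C$ w.h.p.

(2) Put $g(u)=\|\hat\pi P^u-\hat\pi\|_1$. Since $\hat\pi P^u=\hat\pi_uP^t$, we have $g(u)\le\eta+2\hat\pi_u(\mathcal B)$. By (5.1) and Markov's inequality, w.h.p. $g(u)\le\eta^{1/2}$ for all but fewer than $L_*/2$ values of $u\in[1,2L_*]$.

For each $u\le L_*$, we can then choose $v\in[1,L_*]$ such that neither $v$ nor $u+v$ is exceptional. Contraction of the $\ell^1$-norm under $P$ gives

$$g(u)\le\|\hat\pi P^u-\hat\pi P^{v+u}\|_1+g(u+v)\le g(v)+g(u+v)\le2\eta^{1/2}.$$

Hence $\|P^{t+u}(y,\cdot)-\hat\pi\|_1\le\eta+2\eta^{1/2}$ for every good $y$.

A path from $\mathcal C$ to $\mathcal C$ stays in $\mathcal C$, and $P_{\mathcal C}\ge P$ on $\mathcal C\times\mathcal C$. For $y\in\mathcal C$, the law $P_{\mathcal C}^{t+u}(y,\cdot)$ therefore dominates the restriction of $P^{t+u}(y,\cdot)$ to $\mathcal C$. By (1), this restriction has mass $1-o(1)$. This proves (2).

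(3) At most $m^{1-\delta/2}$ paths of length $s$ from $y$ have weight at least $m^{-1+\delta/2}$. Let $A_y$ be the set of their endpoints. If $y\in\mathcal C$ is good, then with probability $1-o(1)$ the $P$-walk follows such a path and stays in $\mathcal C$. Hence $P_{\mathcal C}^s(y,A_y)=1-o(1)$. On the other hand, Proposition 6 gives

$$\hat\pi(A_y)\le m^{1/2-\delta/4}\|q\|_2+\|\hat\pi-q\|_1=o(1)$$

w.h.p., uniformly in $y$. ∎

## 6. The escape time

### 6.1. Paths with few gates

Call a vertex *dangerous* if at least two of its out-neighbors are bad. Let $j_0=\lceil3/c_1\rceil$, and fix an integer $J>j_0$. A simple path or a cycle is *thin* if at most $J$ of its tails are gates. Put

$$L=\lceil t_{\rm esc}+\delta t_{\rm ent}/2\rceil,\qquad\ell_0=\delta t_{\rm ent}/(4J).$$

**Lemma 9.** *W.h.p. the following hold.*

1. *There is no thin path of length $L$.*
2. *Every thin path has fewer than $j_0$ dangerous tails.*
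3. *Every thin cycle has length less than $\ell_0$ and contains no dangerous vertex.*

*Proof.* Let $x\ne y$. The probability that $x$ is bare and points to $y$ is $p_1/(N-1)$. The probability that $x$ is a gate and points to $y$ is $a/(N-1)$. The expected number of thin paths of length $\ell$ from a given vertex is therefore at most

$$w(\ell):=\sum_{i\le J}\binom\ell ia^ip_1^{\ell-i}\le C_J(1+\rho\ell)^Jp_1^\ell .$$

For $\ell\le L$, this is at most $C'_J(\log n)^Jp_1^\ell$.

(1) Let $h=\lceil1/\rho\rceil$ and $L'=L-(J+1)(2h+1)$. A thin path of length $L$ has $2h$ consecutive bare tails among its first $(J+1)(2h+1)$ tails. It therefore contains at least $h$ vertices $z$ with both of the following properties:

- a thin path of length $L'$ starts at $z$;
- a simple path of length $h$ with bare tails ends at $z$, and meets the first path only at $z$.

Condition on a specified outgoing path. The incoming path depends on the out-neighborhoods of other vertices, and it is a path of $f$. By Lemma 4, the expected number of such $z$ is at most $4Nw(L')/h$.

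Markov's inequality bounds the probability of a thin path of length $L$ by

$$4Nw(L')/h^2\lesssim\rho^3n\,(\log n)^Jp_1^{L'}.$$

For large $n$ we have $L'\ge t_{\rm esc}+\delta t_{\rm ent}/3$. By (3.1), the bound tends to zero.

(2) By (1), it suffices to consider paths of length less than $L$. A dangerous tail has an edge with a bad head that is not on the path. On $\mathcal G$, there are at most $(J\log n)^{j_0}$ ways to choose $j_0$ such edges with distinct tails. The presence of the path is determined without exposing their heads. By Lemma 7, the probability that $\mathcal G$ holds and (2) fails for such a path is at most

$$N\sum_{\ell<L}w(\ell)\,(J\log n)^{j_0}(5\eta)^{j_0}\le n^{2+o(1)}\eta^{j_0}=o(1).$$

(3) By (1), it suffices to consider cycles of length $\ell\le L$. The expected number of thin cycles of length $\ell$ is at most $2w(\ell)/\ell$. The sum of these bounds over $\ell_0\le\ell\le L$ tends to zero, because $p_1^{\ell_0}$ is polynomially small.

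The sum over all $\ell\le L$ is $n^{o(1)}$. Lemma 7 with $j=1$ then shows that, on $\mathcal G$, a thin cycle with a dangerous vertex exists with probability at most $n^{o(1)}\eta=o(1)$. ∎

### 6.2. Upper bound

**Proposition 10.** *W.h.p., from every $x\in\mathcal C$, the $P_{\mathcal C}$-walk visits a good vertex by time $L_*$ with probability at least $1-2^{-(J-j_0)}$.*

*Proof.* Work on the events of Theorem 1, Proposition 8 and Lemma 9. A good out-neighbor of a vertex of $\mathcal C$ lies in $\mathcal C$, because it has a path to $\mathcal C$. From a gate that is not dangerous, the walk therefore moves to a good vertex with probability at least $1/2$.

Follow a trajectory that visits only bad vertices, and stop it after its $J$-th departure from a gate, counted with multiplicity. Until it repeats a vertex, it is a thin path. This part has length less than $L$, and has fewer than $j_0$ dangerous tails.

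If the trajectory repeats a vertex, it closes a thin cycle of bad vertices. This cycle has length less than $\ell_0$ and has no dangerous vertex. The only bad out-neighbor of each vertex of the cycle is thus its successor, so the trajectory stays on the cycle.

The cycle contains a gate. Otherwise it would be all of $\mathcal C$, whereas $|\mathcal C|\sim m\gg\ell_0$.

In either case, the $J$-th departure occurs by time $L+J\ell_0\le L_*$. At least $J-j_0$ of the departures are from gates that are not dangerous. The probability that all of these avoid the good vertices is at most $2^{-(J-j_0)}$. ∎

### 6.3. Lower bound

**Proposition 11.** *Let $L_0=\lfloor(1-\delta)t_{\rm esc}\rfloor$. W.h.p., $\mathcal C$ contains a path of length $L_0$ whose tails are bare and whose endpoint is good.*

*Proof.* Run the annealed walk for $t$ steps from a uniform start. By (3.3) and Proposition 8, w.h.p. its endpoint $X_t$ is a new vertex and belongs to $\mathcal C$. Expose the degree of $X_t$, and put its out-edges in a pool.

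A *trial* removes an edge from the pool, exposes its head, and continues through bare vertices. It ends in one of three ways.

- It reaches a previously visited vertex. Call this a collision.
- It reaches a new gate. The edges of that gate are added to the pool.
- It finds $L_0$ new bare vertices in succession. Call this a success, and leave the last out-edge unexposed.

Perform trials until the first success or until the pool is empty, with a maximum of

$$K=\lceil p_1^{-L_0}\log n\rceil\le(\rho^3n)^{1-\delta/2}$$

trials. At most $t+1+KL_0$ vertices are visited. Each trial therefore has conditional collision probability at most

$$L_0(t+1+KL_0)/N\lesssim(\rho^3n)^{-\delta/2}\log^2n=o(1).$$

A collision decreases the size of the pool by one, while a new gate increases it by at least one. By comparison with a biased random walk, w.h.p. the pool does not empty before a success.

Each trial succeeds with conditional probability at least $p_1^{L_0}/2$. So w.h.p. there is a success within $K$ trials. By Lemma 7, the head of its unexposed last edge is w.h.p. good.

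All vertices of this path can be reached from $X_t\in\mathcal C$. They also reach $\mathcal C$ through the good endpoint, so they belong to $\mathcal C$. ∎

## 7. Proof of the main result

### 7.1. Worst starting vertex

Let $T=L_*+t$. Apply the strong Markov property at the first visit to a good vertex. Propositions 8(2) and 10 give, w.h.p.,

$$\max_{x\in\mathcal C}\|P_{\mathcal C}^T(x,\cdot)-\hat\pi\|_{\rm TV}\le2^{-(J-j_0)}+o(1).$$

The integer $j_0$ does not depend on $J$, and $J$ is arbitrary. The left side therefore tends to zero in probability. Averaging over $x$ with respect to $\pi$ yields

$$\|\pi-\hat\pi\|_{\rm TV}\xrightarrow{\ \mathbb P\ }0 .\tag{7.1}$$

It follows that $\max_xd_x(T)\to0$ in probability, where $T\le t_{\rm esc}+(1+2\delta)t_{\rm ent}+1$.

For the lower bound, start at the first vertex $x$ of the path in Proposition 11. After $L_0$ steps, the walk is at its good endpoint. Proposition 8(3) and (7.1) give $d_x(L_0+s)\to1$ in probability, where $L_0+s\ge(1-\delta)(t_{\rm esc}+t_{\rm ent})-2$.

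Since $d_x$ is nonincreasing and $\delta$ is arbitrary, (2.2) follows.

### 7.2. Typical starting vertex

By (7.1) and Proposition 8(1), $\pi(\mathcal B)\to0$ in probability. By (7.1) and Proposition 8(2)–(3), we have $d_y(t)\to0$ and $d_y(s)\to1$ in probability, uniformly over good $y\in\mathcal C$. Monotonicity and the arbitrariness of $\delta$ give (2.3). This completes the proof of Theorem 2. ∎
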